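\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{Claim}{Claim}
\newtheorem*{mlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Weak $\theta$-Refinability and Closed Mappings]{Weak $\theta$-Refinability, Almost Disjoint Families, and Closed Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is \emph{weakly $\theta$-refinable} iff each of its open covers has an open refinement $\bigcup_{n<\omega}\mc V_n$ such that every point has finite, non-zero order in some $\mc V_n$.

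We prove in ZFC that closed mappings do not preserve this property, which settles a question going back to Burke's surveys of the 1980s. In fact, every regular $P$-space of character at most $\omega_1$ is a closed image of a weakly $\theta$-refinable Tychonoff space. Consequently, weak $\delta\theta$-refinability is not preserved either. If $2^{\omega_1}=\omega_2$, then the domain can be a countable union of discrete subspaces.

We also prove that there is no counterexample with a first countable or locally compact range: if a regular $q$-space is a closed image of a weakly $\theta$-refinable $T_1$-space, then it is weakly $\theta$-refinable.
\end{abstract}

\maketitle

\section{Introduction}

The first part of this paper concerns the closed images of \emph{weakly $\theta$-refinable} spaces, also known as weakly submetacompact spaces. These are the spaces in which every open cover has an open refinement $\bigcup_{n<\omega}\mc V_n$ such that for each point $x$ there is an $n$ with
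\[
0<\ord(x,\mc V_n)<\omega,
\]
where $\ord(x,\mc V)=|\{V\in\mc V:x\in V\}|$. The individual families $\mc V_n$ need not cover the space. The property is due to Bennett and Lutzer \cite{BeLu72}, and it weakens the $\theta$-refinability of Worrell and Wicke \cite{WoWi65}. Allowing $0<\ord(x,\mc V_n)\le\omega$ gives the \emph{weakly $\delta\theta$-refinable} spaces of \cite{WiWo76}.

Many of the classical covering properties pass to images under closed mappings. This was proved for paracompactness by Michael \cite{Mi57}, for metacompactness by Worrell \cite{Wo66}, for subparacompactness by Burke \cite{Bu69}, and for $\theta$-refinability by Junnila \cite{Ju78}. Orthocompactness is an exception, as Gruenhage \cite{Gr79} showed.

The corresponding question for weak $\theta$-refinability and weak $\delta\theta$-refinability goes back to the surveys \cite{Bu80,Bu84a}. Burke \cite{Bu84b} treated perfect mappings, and showed that they preserve weak $\theta$-refinability. As far as we know, the case of arbitrary closed mappings has remained open. We show that the answer is negative for both properties.

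\begin{theorem}\label{tm:example}
There is a weakly $\theta$-refinable Tychonoff space which has a closed mapping onto the subspace $\{\alpha<\omega_2:\operatorname{cf}\alpha\ne\omega\}$ of $\omega_2$. This subspace is not weakly $\delta\theta$-refinable.
\end{theorem}

The construction uses very little about the range. By Theorem \ref{tm:universal}, it works for every regular $P$-space of character at most $\omega_1$, and for the analogous spaces at every uncountable regular cardinal. It does not, however, decide the following question.

\begin{problem}
Is every closed image of a normal, weakly $\theta$-refinable space weakly $\theta$-refinable?
\end{problem}

\medskip

In the second part we show that the situation at the cardinal $\omega$ is the opposite. By Theorem \ref{tm:positive}, closed mappings preserve weak $\theta$-refinability whenever the range is a regular $q$-space, in particular when it is regular and first countable, locally compact or \v Cech-complete. Nothing is assumed about the fibers, and the domain need not be normal. The same argument gives a short proof of Burke's theorem on perfect mappings for regular ranges.

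\section{Closed images of uncountable character}\label{sc:negative}

We first fix our terminology. All spaces are $T_1$. A \emph{closed mapping} is a continuous surjection which takes closed sets to closed sets.

Let $\mc U$ be an open cover of a space $Z$. A \emph{partial refinement} of $\mc U$ is a family of open sets, each contained in a member of $\mc U$. We call a set $A\subseteq Z$ \emph{$\mc U$-small} iff there are partial refinements $\mc V_n$ of $\mc U$, for $n<\omega$, such that
\[
\forall z\in A\ \exists n<\omega\ \ \ord(z,\mc V_n)=1.
\]
Part (c) of the next lemma is a characterization from \cite{BeLu72}. We include the easy proof.

\begin{lemma}\label{lm:small}
Let $\mc U$ be an open cover of a space $Z$.
\begin{enumerate}[(a)]
\item Subsets and countable unions of $\mc U$-small sets are $\mc U$-small.
\item If $A\subseteq Z$ has a partition into relatively open sets, each contained in a member of $\mc U$, then $A$ is $\mc U$-small. In particular, discrete subspaces are $\mc U$-small.
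\item $Z$ is weakly $\theta$-refinable iff $Z$ is $\mc W$-small for every open cover $\mc W$ of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) is immediate from the definition.

\medskip\noindent
(b) For each piece $P$ of the partition, choose an open set $V_P$ inside a member of $\mc U$ with $V_P\cap A=P$. Each point of $A$ lies in exactly one $V_P$.

\medskip\noindent
(c) The condition is clearly sufficient. For the converse, let $\bigcup_{n<\omega}\mc V_n$ be a refinement of $\mc W$ as in the definition of weak $\theta$-refinability. For $k\ge1$ put
\[
\mc V_{n,k}=\Bigl\{\bigcap\mc F:\mc F\in[\mc V_n]^k\Bigr\}.
\]
If $\ord(z,\mc V_n)=k$, then $\ord(z,\mc V_{n,k})=1$.
\end{proof}

\begin{definition}
Let $\kappa$ be an infinite regular cardinal. A space $Y$ is \emph{$\kappa$-first countable} iff each $y\in Y$ has a base $\langle N_\xi(y):\xi<\kappa\rangle$ of open neighborhoods such that $N_\eta(y)\subseteq N_\xi(y)$ whenever $\xi<\eta<\kappa$.
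\end{definition}

For $\kappa=\omega$ this is first countability. The $\omega_1$-first countable spaces are exactly the $P$-spaces of character at most $\omega_1$, where a $P$-space is a space whose $G_\delta$-sets are open.

Until the end of the proof of Theorem \ref{tm:universal}, fix an uncountable regular cardinal $\kappa$ and a regular, $\kappa$-first countable space $Y$.

We say that a set $B\subseteq Y$ \emph{converges} to $y\in Y$ iff $|B|=\kappa$, $y\notin B$, and $|B\sm N|<\kappa$ for every neighborhood $N$ of $y$. Since $Y$ is Hausdorff, a set converges to at most one point. If $B$ converges to $y$, then so does each subset of $B$ of size $\kappa$.

\begin{lemma}\label{lm:Y}\
\begin{enumerate}[(a)]
\item The intersection of fewer than $\kappa$ open subsets of $Y$ is open. Every subset of $Y$ of size less than $\kappa$ is closed, and $Y$ is zero-dimensional.
\item If $A\subseteq Y$ and $y\in\cl A\sm A$, then some $B\subseteq A$ converges to $y$.
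\item If $B$ converges to $y$, then $Y\sm\{y\}$ has a partition into open sets, each containing at most one point of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first statement follows from the regularity of $\kappa$, and the second follows from the first. If $U_0$ is an open neighborhood of $y$, choose open neighborhoods $U_n$ of $y$ with $\cl{U_{n+1}}\subseteq U_n$. As $\kappa>\omega$, the set $\bigcap_{n<\omega}U_n$ is clopen.

\medskip\noindent
(b) By recursion on $\xi<\kappa$, pick
\[
z_\xi\in A\cap\bigl(N_\xi(y)\sm\{z_\eta:\eta<\xi\}\bigr).
\]
This is possible because the set in parentheses is a neighborhood of $y$ by (a). Then $\{z_\xi:\xi<\kappa\}$ converges to $y$.

\medskip\noindent
(c) Using (a), choose clopen neighborhoods $M_\xi$ of $y$, for $\xi<\kappa$, such that $M_0=Y$, $M_{\xi+1}\subseteq M_\xi\cap N_\xi(y)$, and $M_\xi=\bigcap_{\eta<\xi}M_\eta$ for limit $\xi$. The clopen sets $R_\xi=M_\xi\sm M_{\xi+1}$ are pairwise disjoint, and their union is $Y\sm\{y\}$. So it is enough to partition each $R_\xi$.

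Since $R_\xi$ misses a neighborhood of $y$, we can list $B\cap R_\xi$ without repetition as $\{z_\eta:\eta<\mu\}$, where $\mu<\kappa$. By (a), there are clopen sets $W_\eta\subseteq R_\xi$ with $W_\eta\cap B=\{z_\eta\}$. Again by (a), the sets $W_\eta\sm\bigcup_{\zeta<\eta}W_\zeta$, for $\eta<\mu$, and the set $R_\xi\sm\bigcup_{\eta<\mu}W_\eta$ are clopen. The non-empty ones form the required partition of $R_\xi$.
\end{proof}

\subsection*{Layers and ladders}

Our space is obtained by iterating, $\omega$ times and inside a \v Cech--Stone compactification, the familiar construction of a $\Psi$-space from a maximal almost disjoint family (see \cite{Mr54}).

Let $D$ be the set $Y$ with the discrete topology. We regard $\beta D$ as the space of ultrafilters on $D$. For $E\subseteq D$, write
\[
\widehat E=\{p\in\beta D:E\in p\}
\]
for the corresponding clopen set. By Lemma \ref{lm:Y}(a), the space $Y$ is Tychonoff, so the identity map $D\to Y$ has a continuous extension
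\[
\pi:\beta D\to\beta Y.
\]
Closures of subsets of $\beta D$ are always taken in $\beta D$. Observe that
\begin{equation}\label{eq:conv}
\text{if $J$ is open in $Y$ and $\pi(p)\in J$, then $J\in p$.}
\end{equation}
Indeed, otherwise $Y\sm J\in p$, so $\pi(p)$ is in the closure of $Y\sm J$ in $\beta Y$, and this closure misses $J$.

\begin{definition}
A \emph{layer} is a family $\mc K$ of non-empty compact subsets of $\beta D$ such that for each $K\in\mc K$
\begin{enumerate}[(L1)]
\item $\pi$ is constant on $K$, and its value $\pi(K)$ belongs to $Y$;
\item there is a set $E(K)\subseteq D$ such that $K\subseteq\widehat{E(K)}$, and $L\cap\widehat{E(K)}=\emptyset$ for all $L\in\mc K\sm\{K\}$.
\end{enumerate}
\end{definition}

For example, $\mc D=\{\{d\}:d\in D\}$ is a layer. If we replace each member of a layer by one of its singleton subsets, we again obtain a layer.

\begin{definition}
Let $\mc K$ be a layer. A set $a\subseteq\mc K$ is a \emph{$\mc K$-ladder} iff the map $K\mapsto\pi(K)$ is injective on $a$, and $\{\pi(K):K\in a\}$ converges to some point of $Y$. We denote this point by $\lim a$, and put
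\[
K_a=\cl{\textstyle\bigcup a}\cap\pi^{-1}(\lim a).
\]
A family $\mc A$ of sets of size $\kappa$ is \emph{almost disjoint} iff $|a\cap b|<\kappa$ for all distinct $a,b\in\mc A$.
\end{definition}

Every subset of size $\kappa$ of a ladder is a ladder with the same limit.

\begin{lemma}\label{lm:top}
Let $\mc K$ be a layer and let $a$ be a $\mc K$-ladder.
\begin{enumerate}[(a)]
\item If $b\in[a]^\kappa$ and $x_K\in K$ for $K\in b$, then $\cl{\{x_K:K\in b\}}$ meets $K_a$. In particular, $K_a$ is a non-empty compact set.
\item If $b\subseteq a$ and $|a\sm b|<\kappa$, then $K_a=K_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $Z=\cl{\{x_K:K\in b\}}$. The set $\pi[Z]$ is compact and contains $\{\pi(K):K\in b\}$, so it contains $\lim a$. Any point of $Z\cap\pi^{-1}(\lim a)$ belongs to $K_a$.

\medskip\noindent
(b) The set $\{\pi(K):K\in a\sm b\}$ does not contain $\lim a$, and it is closed in $Y$ by Lemma \ref{lm:Y}(a). Thus $\lim a$ is not in its closure in $\beta Y$, and so $\cl{\bigcup(a\sm b)}$ misses $\pi^{-1}(\lim a)$.
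\end{proof}

\begin{mlemma}
Let $\mc K$ be a layer and let $\mc A$ be an almost disjoint family of $\mc K$-ladders. Then the sets $K_a$, for $a\in\mc A$, are pairwise disjoint and form a layer.
\end{mlemma}

\begin{proof}
By Lemma \ref{lm:top}(a), the sets $K_a$ are non-empty and compact, and (L1) holds by their definition. So, given $a\in\mc A$, we have to find $E\subseteq D$ such that $K_a\subseteq\widehat E$, and $K_b\cap\widehat E=\emptyset$ for all $b\in\mc A\sm\{a\}$.

Write $y=\lim a$. By Lemma \ref{lm:Y}(c), there is a partition $\mc J$ of $Y\sm\{y\}$ into open sets, each containing at most one point of $\{\pi(K):K\in a\}$. For $K\in a$, let $J_K$ be the member of $\mc J$ containing $\pi(K)$. The sets $J_K$ are pairwise distinct. Using the sets $E(K)$ given by (L2) for $\mc K$, define
\[
E=\bigcup\{E(K)\cap J_K:K\in a\}.
\]

\begin{Claim}
$\bigcup a\subseteq\widehat E$. Moreover, if $L\in\mc K\sm a$ and $\pi(L)\ne y$, then $L\cap\widehat E=\emptyset$.
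\end{Claim}

\begin{proof}[Proof of the Claim]
If $p\in K\in a$, then $E(K)\in p$ by (L2), and $J_K\in p$ by \eqref{eq:conv}. Hence $E\in p$.

Now suppose that $L\in\mc K$, $\pi(L)\ne y$ and $p\in L\cap\widehat E$. Take $J\in\mc J$ with $\pi(L)\in J$. By \eqref{eq:conv}, we have $E\cap J\in p$. In particular $E\cap J\ne\emptyset$, so $J=J_K$ for a unique $K\in a$, and $E\cap J\subseteq E(K)$. Therefore $p\in L\cap\widehat{E(K)}$, and (L2) yields $L=K\in a$.
\end{proof}

Since $\widehat E$ is closed, the Claim gives $K_a\subseteq\widehat E$.

Next let $b\in\mc A\sm\{a\}$, and put
\[
b'=\{L\in b\sm a:\pi(L)\ne y\}.
\]
We have $|a\cap b|<\kappa$, and at most one $L\in b$ satisfies $\pi(L)=y$. Hence $|b\sm b'|<\kappa$, and Lemma \ref{lm:top}(b) gives
\[
K_b=K_{b'}\subseteq\cl{\textstyle\bigcup b'}.
\]
By the Claim, $\bigcup b'$ misses the open set $\widehat E$. Thus $K_b\cap\widehat E=\emptyset$.
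\end{proof}

\begin{lemma}\label{lm:closed}
Let $\mathbb K$ be a countable set of layers with $\mc D\in\mathbb K$, and consider the subspace
\[
X=\bigcup\Bigl\{\bigcup\mc K:\mc K\in\mathbb K\Bigr\}
\]
of $\beta D$. Then $X$ is a weakly $\theta$-refinable Tychonoff space. Assume, in addition, that
\begin{itemize}
\item[$(*)$] whenever $\mc K\in\mathbb K$, $c$ is a $\mc K$-ladder, and $x_K\in K$ for $K\in c$, there is a point $x\in X\cap\cl{\{x_K:K\in c\}}$ with $\pi(x)=\lim c$.
\end{itemize}
Then $f=\pi\restriction X$ is a closed mapping of $X$ onto $Y$.
\end{lemma}

\begin{proof}
Let $\mc U$ be an open cover of $X$, and let $\mc K\in\mathbb K$. Each $K\in\mc K$ is compact, so it is covered by a sequence $\langle U_{K,j}:j<\omega\rangle$ of members of $\mc U$. For each $j<\omega$, consider
\[
A_{\mc K,j}=\bigcup\{K\cap U_{K,j}:K\in\mc K\}.
\]
By (L2), the sets $K\cap U_{K,j}$, for $K\in\mc K$, are pairwise disjoint and relatively open in $A_{\mc K,j}$. Hence $A_{\mc K,j}$ is $\mc U$-small by Lemma \ref{lm:small}(b). These countably many sets cover $X$, so $X$ is weakly $\theta$-refinable by Lemma \ref{lm:small}(a) and (c).

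The map $f$ is continuous. Its range is contained in $Y$ by (L1), and it equals $Y$ because $D\subseteq X$.

Assume $(*)$, and suppose that $C$ is closed in $X$ but some $y\in Y\sm f[C]$ is in the closure of $f[C]$. By Lemma \ref{lm:Y}(b), some $B\subseteq f[C]$ converges to $y$. For each $z\in B$, choose $x_z\in C$ with $f(x_z)=z$, and a member $L_z$ of some layer from $\mathbb K$ with $x_z\in L_z$.

Since $\mathbb K$ is countable and $\kappa$ is regular and uncountable, we may shrink $B$, keeping its size, so that all the sets $L_z$ belong to a single layer $\mc K\in\mathbb K$. As $\pi(L_z)=z$, the family $\{L_z:z\in B\}$ is a $\mc K$-ladder with limit $y$. By $(*)$, there is $x\in X\cap\cl{\{x_z:z\in B\}}$ with $f(x)=y$. Then $x\in C$, so $y\in f[C]$, a contradiction.
\end{proof}

\subsection*{The construction}

For the second half of the next theorem we need the following result. It is not used in the proof of Theorem \ref{tm:example}.

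\begin{theorem}[Balcar and Vop\v enka \cite{BaVo72}, see also \cite{BaSi89}]\label{tm:BV}
If $\kappa$ is an uncountable regular cardinal and $2^\kappa=\kappa^+$, then the completion of the Boolean algebra $\mc P(\kappa)/[\kappa]^{<\kappa}$ is isomorphic to the collapsing algebra $\operatorname{Col}(\omega,\kappa^+)$, that is, to the completion of the poset $\langle{}^{<\omega}(\kappa^+),\supseteq\rangle$.
\end{theorem}

The levels of the tree ${}^{<\omega}(\kappa^+)$ are antichains whose union is dense in this completion. Below each node, choose a non-zero element of $\mc P(\kappa)/[\kappa]^{<\kappa}$ and a set representing it. So the assumptions of Theorem \ref{tm:BV} imply:
\begin{itemize}
\item[$(\dag)$] for every set $a$ of size $\kappa$ there are almost disjoint families $\mc B_m(a)\subseteq[a]^\kappa$, for $m<\omega$, such that for each $c\in[a]^\kappa$ there are $m<\omega$ and $b\in\mc B_m(a)$ with $|b\sm c|<\kappa$.
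\end{itemize}

Theorem \ref{tm:example} will be derived from the following more general statement.

\begin{theorem}\label{tm:universal}
Let $\kappa$ be an uncountable regular cardinal, and let $Y$ be a regular, $\kappa$-first countable space.
\begin{enumerate}[(1)]
\item $Y$ is the image of a weakly $\theta$-refinable Tychonoff space $X$ under a closed mapping.
\item If $2^\kappa=\kappa^+$, then $X$ can be chosen to be a countable union of discrete subspaces.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We define layers $\mc K_n$ by recursion on $n<\omega$. Let $\mc K_0=\mc D$. Given $\mc K_n$, choose a maximal almost disjoint family $\mc A_n$ of $\mc K_n$-ladders, and let
\[
\mc K_{n+1}=\{K_a:a\in\mc A_n\}.
\]
This is a layer by the Main Lemma. By Lemma \ref{lm:closed}, it remains to check $(*)$ for $\mathbb K=\{\mc K_n:n<\omega\}$.

Let $c$ be a $\mc K_n$-ladder, and let $x_K\in K$ for $K\in c$. Since $\mc A_n$ is maximal, there is $a\in\mc A_n$ with $|a\cap c|=\kappa$. Then $\lim a=\lim(a\cap c)=\lim c$. By Lemma \ref{lm:top}(a), there is a point
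\[
x\in K_a\cap\cl{\{x_K:K\in a\cap c\}}.
\]
We have $\pi(x)=\lim c$, and $x\in X$ because $K_a\in\mc K_{n+1}$. So $(*)$ holds.

\medskip\noindent
(2) This time we define layers $\mc K_s$ consisting of singletons, for $s\in{}^{<\omega}\omega$. Let $\mc K_\emptyset=\mc D$. Given $\mc K_s$, choose a maximal almost disjoint family $\mc A_s$ of $\mc K_s$-ladders. Using $(\dag)$, for $m<\omega$ put
\[
\mc A_{s,m}=\bigcup\{\mc B_m(a):a\in\mc A_s\}.
\]
This is an almost disjoint family of $\mc K_s$-ladders. For each $b\in\mc A_{s,m}$ pick a point $p_b\in K_b$, and let
\[
\mc K_{s^\frown m}=\{\{p_b\}:b\in\mc A_{s,m}\}.
\]
By the Main Lemma, $\mc K_{s^\frown m}$ is a layer.

Let $\mathbb K=\{\mc K_s:s\in{}^{<\omega}\omega\}$. By (L2), each $\bigcup\mc K_s$ is a discrete subspace, so the space $X$ of Lemma \ref{lm:closed} is a countable union of discrete subspaces.

To check $(*)$, let $c$ be a $\mc K_s$-ladder. Its members are singletons, so the set $\{x_K:K\in c\}$ in $(*)$ is $\bigcup c$. Choose $a\in\mc A_s$ with $|a\cap c|=\kappa$, and then $m<\omega$ and $b\in\mc B_m(a)$ with $|b\sm c|<\kappa$. By Lemma \ref{lm:top}(b),
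\[
p_b\in K_b=K_{b\cap c}\subseteq\cl{\textstyle\bigcup c}\cap\pi^{-1}(\lim c).
\]
Since $p_b\in X$, condition $(*)$ holds.
\end{proof}

It remains to exhibit $\kappa$-first countable spaces with bad covering properties. For an uncountable regular cardinal $\kappa$, consider the following subspace of the ordered space $\kappa^+$:
\[
Y_\kappa=\{\alpha<\kappa^+:\alpha=0,\text{ or $\alpha$ is a successor, or }\operatorname{cf}\alpha=\kappa\}.
\]
The next lemma is the standard pressing down argument.

\begin{lemma}\label{lm:ordinals}
The space $Y_\kappa$ is regular and $\kappa$-first countable, but it is not weakly $\delta\theta$-refinable.
\end{lemma}

\begin{proof}
Being a subspace of an ordinal, $Y_\kappa$ is regular. Put $S=\{\delta<\kappa^+:\operatorname{cf}\delta=\kappa\}$. The points of $Y_\kappa\sm S$ are isolated. If $\delta\in S$ and $\langle\delta_\xi:\xi<\kappa\rangle$ is increasing and cofinal in $\delta$, then the sets $(\delta_\xi,\delta]\cap Y_\kappa$ form a decreasing base at $\delta$.

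Suppose that $\bigcup_{n<\omega}\mc V_n$ witnesses weak $\delta\theta$-refinability for the cover of $Y_\kappa$ by its bounded open subsets. Since $S$ is stationary in $\kappa^+$, there is $n<\omega$ such that
\[
S'=\{\delta\in S:0<\ord(\delta,\mc V_n)\le\omega\}
\]
is stationary. For $\delta\in S'$, choose $V_\delta\in\mc V_n$ and $g(\delta)<\delta$ with $(g(\delta),\delta]\cap Y_\kappa\subseteq V_\delta$. By Fodor's lemma, $g$ is constant on a stationary set $S''\subseteq S'$.

Let $\delta_0=\min S''$. Then $\delta_0\in V_\delta$ for every $\delta\in S''$. The sets $V_\delta$, for $\delta\in S''$, are bounded and cover the unbounded set $S''$, so there are $\kappa^+$ distinct ones among them. Hence $\ord(\delta_0,\mc V_n)=\kappa^+$, which contradicts $\delta_0\in S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:example}]
The space in question is $Y_{\omega_1}$. Apply Lemma \ref{lm:ordinals} and Theorem \ref{tm:universal}(1).
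\end{proof}

By Lemma \ref{lm:small}, a countable union of discrete subspaces is hereditarily weakly $\theta$-refinable. So Theorem \ref{tm:universal}(2) and Lemma \ref{lm:ordinals} give the following.

\begin{corollary}\label{cor:discrete}
If $2^\kappa=\kappa^+$ for some uncountable regular cardinal $\kappa$, then some hereditarily weakly $\theta$-refinable Tychonoff space has a closed image which is not weakly $\delta\theta$-refinable.
\end{corollary}

\section{Closed images with $q$-points}\label{sc:positive}

In the proof of Lemma \ref{lm:closed}, the assumption $\kappa>\omega$ allowed us to thin out a convergent sequence so that it was lifted into a single layer. In this section we show that no other construction can work for $\kappa=\omega$.

\begin{definition}[\cite{Mi64}]
A point $y\in Y$ is a \emph{$q$-point} iff it has neighborhoods $N_k$, for $k<\omega$, such that every sequence of distinct points $y_k\in N_k$ has an accumulation point in $Y$. A \emph{$q$-space} is a space all of whose points are $q$-points.
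\end{definition}

First countable spaces, locally compact spaces and \v Cech-complete spaces are $q$-spaces.

For normal domains, closed mappings onto $q$-spaces can be handled by known results. By Michael \cite{Mi64}, the boundaries of the fibers are then countably compact. If the domain is weakly $\theta$-refinable, they are compact by \cite{WiWo76}. The mapping therefore has a perfect restriction to a closed subspace with the same range, and \cite{Bu84b} applies.

This reduction fails without normality. For example, collapsing the non-isolated points of the $\Psi$-space of an infinite maximal almost disjoint family on $\omega$ gives a closed mapping onto $\omega+1$, and the boundary of one fiber is infinite and discrete. We will argue directly, using the following variant of the conditions studied by Michael, Olson and Siwiec in \cite{MiOlSi76}.

\begin{definition}
A point $y\in Y$ is a \emph{weak $q$-point} iff, whenever $\langle A_k:k<\omega\rangle$ is a decreasing sequence of subsets of $Y$ with $y\in\cl{A_k\sm\{y\}}$ for all $k$, there are finite sets $B_k\subseteq A_k$ such that $\bigcup_{k<\omega}B_k$ is not closed in $Y$.
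\end{definition}

\begin{lemma}\label{lm:q}
Every $q$-point is a weak $q$-point.
\end{lemma}

\begin{proof}
Let the sets $N_k$ and $A_k$ be as in the two definitions. Each $A_k\cap N_k$ is infinite, so we can choose distinct points $y_k\in A_k\cap N_k$. Let $z$ be an accumulation point of this sequence, and put $B_k=\{y_k\}\sm\{z\}$. Then $z$ belongs to the closure of $\bigcup_{k<\omega}B_k$, but not to the set itself.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{tm:positive}
Let $f$ be a closed mapping of a weakly $\theta$-refinable space $X$ onto a regular space $Y$. Assume that for each $y\in Y$, either $y$ is a weak $q$-point or $f^{-1}(y)$ is countably compact. Then $Y$ is weakly $\theta$-refinable.
\end{theorem}

\begin{proof}
Fix an open cover $\mc U$ of $Y$. We will show that $Y$ is $\mc U$-small.

By Lemma \ref{lm:small}(c), there are partial refinements $\mc V_n$ of $\{f^{-1}[U]:U\in\mc U\}$, for $n<\omega$, such that the sets
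\[
X_n=\{x\in X:\ord(x,\mc V_n)=1\}
\]
cover $X$. Put $G_n=\bigcup\mc V_n$. The intersection of two distinct members of $\mc V_n$ is an open set missing $X_n$, so $\cl{X_n}\cap G_n=X_n$.

For a closed set $C\subseteq X$ and $n<\omega$, define
\[
\partial_nC=\cl{C\cap X_n}\sm G_n.
\]
Then $\partial_nC$ is closed in $X$, and
\begin{equation}\label{eq:der}
\partial_nC\subseteq C\sm X_n\quad\text{and}\quad\cl{C\cap X_n}\sm\partial_nC=C\cap X_n.
\end{equation}
Also put
\[
R(C,n)=f\bigl[\cl{C\cap X_n}\bigr]\sm f[\partial_nC].
\]

\begin{lemma}\label{lm:R}
The set $R(C,n)$ is $\mc U$-small.
\end{lemma}

\begin{proof}[Proof of the Lemma]
Write $H=\cl{C\cap X_n}$ and $R=R(C,n)$. For $y\in R$, the set $H_y=H\cap f^{-1}(y)$ is non-empty, and it is contained in $X_n$ by \eqref{eq:der}. Let
\[
\mc I(y)=\{V\in\mc V_n:V\cap H_y\ne\emptyset\}.
\]
The traces of the members of $\mc I(y)$ partition $H_y$ into non-empty relatively open sets. For $1\le m<\omega$, put
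\[
R_m=\{y\in R:|\mc I(y)|=m\},
\]
and let $R_\omega$ be the set of those $y\in R$ for which $\mc I(y)$ is infinite. These sets cover $R$, so it is enough to show that each of them is $\mc U$-small.

\medskip\noindent
{\bf Case 1.} \emph{The set $R_m$, where $1\le m<\omega$.}

Let $y\in R_m$. Since $f$ is closed,
\[
O=Y\sm f\Bigl[H\sm\bigcup\mc I(y)\Bigr]
\]
is an open neighborhood of $y$. If $z\in O\cap R_m$, then $H_z\subseteq\bigcup\mc I(y)$. Each point of $H_z$ lies in only one member of $\mc V_n$, so $\mc I(z)\subseteq\mc I(y)$. Both sets have $m$ elements, hence $\mc I(z)=\mc I(y)$.

Thus the classes $\{z\in R_m:\mc I(z)=\mc I(y)\}$, for $y\in R_m$, partition $R_m$ into relatively open sets. The class of $y$ is contained in $f[V]$ for any $V\in\mc I(y)$, and so in a member of $\mc U$. By Lemma \ref{lm:small}(b), the set $R_m$ is $\mc U$-small.

\medskip\noindent
{\bf Case 2.} \emph{The set $R_\omega$.}

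We show that $R_\omega$ is a discrete subspace. Suppose that some $y\in R_\omega$ is not isolated in $R_\omega$. The closed subset $H_y$ of $f^{-1}(y)$ has an infinite partition into non-empty relatively open sets, so $f^{-1}(y)$ is not countably compact. Hence $y$ is a weak $q$-point.

The set $f[\partial_nC]$ is closed and does not contain $y$. Since $Y$ is regular, $y$ has an open neighborhood $W$ with $\cl W\cap f[\partial_nC]=\emptyset$. Applying the definition of a weak $q$-point to the constant sequence $A_k=R_\omega\cap W$, we obtain a countable set $B\subseteq R_\omega\cap W$ which is not closed in $Y$.

As $B$ is countable and $\mc I(z)$ is infinite for each $z\in B$, we can choose pairwise distinct sets $V_z\in\mc I(z)$ for $z\in B$. Pick $x_z\in H_z\cap V_z$, and let $Z=\{x_z:z\in B\}$. Since $Z\subseteq X_n$, each member of $\mc V_n$ contains at most one point of $Z$. So $Z$ has no accumulation point in $G_n$. On the other hand,
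\[
\cl Z\subseteq H\cap f^{-1}\bigl[\cl W\bigr]\subseteq H\sm\partial_nC\subseteq G_n.
\]
Therefore $Z$ is closed in $X$, and so $B=f[Z]$ is closed in $Y$. This contradiction shows that $R_\omega$ is discrete, and hence $\mc U$-small.
\end{proof}

Let $\mc C$ be the smallest family of subsets of $X$ which contains $X$ and is closed under all the operations $\partial_n$. It is a countable family of closed sets. For $C\in\mc C$, let $I(C)$ be the set of isolated points of the subspace $f[C]$. By Lemmas \ref{lm:small} and \ref{lm:R}, the set
\[
S=\bigcup_{C\in\mc C}\Bigl(I(C)\cup\bigcup_{n<\omega}R(C,n)\Bigr)
\]
is $\mc U$-small. So the following claim completes the proof.

\begin{Claim}
$S=Y$.
\end{Claim}

Suppose that $y\in Y\sm S$. By recursion on $k<\omega$, we define a decreasing sequence of sets $C_k\in\mc C$ with $y\in f[C_k]$, and a decreasing sequence of open neighborhoods $W_k$ of $y$. Start with $C_0=X$ and $W_0=Y$.

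If $y\in f[\partial_kC_k]$, let $C_{k+1}=\partial_kC_k$ and $W_{k+1}=W_k$.

Otherwise, since $y\notin R(C_k,k)$, the point $y$ is outside the closed set $f[\cl{C_k\cap X_k}]$. In this case let $C_{k+1}=C_k$, and choose an open neighborhood $W_{k+1}\subseteq W_k$ of $y$ whose closure misses $f[\cl{C_k\cap X_k}]$.

Now consider the decreasing sequence of closed sets
\[
F_k=C_k\cap f^{-1}\bigl[\cl{W_k}\bigr].
\]
In both cases of the recursion we have $F_{k+1}\cap X_k=\emptyset$. Since the sets $X_k$ cover $X$,
\begin{equation}\label{eq:empty}
\bigcap_{k<\omega}F_k=\emptyset.
\end{equation}
Each $F_k$ meets $f^{-1}(y)$, so this fiber is not countably compact. Hence $y$ is a weak $q$-point.

The sets $A_k=f[C_k]\cap W_k$ decrease, and $y\in\cl{A_k\sm\{y\}}$ because $y\in f[C_k]\sm I(C_k)$. So there are finite sets $B_k\subseteq A_k$ whose union is not closed. As $A_k\subseteq f[F_k]$, we can choose finite sets $Z_k\subseteq F_k$ with $f[Z_k]=B_k$.

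By \eqref{eq:empty}, each point of $X$ belongs to an open set $X\sm F_k$, and this set misses $Z_j$ for all $j\ge k$. Thus $\bigcup_{k<\omega}Z_k$ is closed in $X$. Its image $\bigcup_{k<\omega}B_k$ is then closed in $Y$, a contradiction. This proves the Claim and the theorem.
\end{proof}

By Lemma \ref{lm:q}, the theorem applies to every closed mapping onto a regular $q$-space. It also applies to every perfect mapping onto a regular space. Together with Theorem \ref{tm:universal}(1) and Lemma \ref{lm:ordinals}, it yields the following dichotomy.

\begin{corollary}
For an infinite regular cardinal $\kappa$, the following are equivalent:
\begin{enumerate}[(a)]
\item every regular, $\kappa$-first countable closed image of a weakly $\theta$-refinable space is weakly $\theta$-refinable;
\item $\kappa=\omega$.
\end{enumerate}
\end{corollary}

The vertex of the sequential fan is not a weak $q$-point, so Theorem \ref{tm:positive} does not cover all Fr\'echet ranges.

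\begin{problem}
Suppose that a regular $k$-space, or even a regular Fr\'echet space, is a closed image of a weakly $\theta$-refinable space. Must it be weakly $\theta$-refinable?
\end{problem}

We also do not know how far the hypotheses in Section \ref{sc:negative} can be relaxed.

\begin{problem}
Is every regular $P$-space a closed image of a weakly $\theta$-refinable Tychonoff space? Can the conclusion of Corollary \ref{cor:discrete} be proved in ZFC?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BaSi89}
B.~Balcar and P.~Simon, \emph{Disjoint refinement}, in: Handbook of Boolean Algebras, Vol.~2, North-Holland, Amsterdam, 1989, 333--388.

\bibitem{BaVo72}
B.~Balcar and P.~Vop\v enka, \emph{On systems of almost disjoint sets}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{20} (1972), 421--424.

\bibitem{BeLu72}
H.~R. Bennett and D.~J. Lutzer, \emph{A note on weak $\theta$-refinability}, General Topology and Appl. \textbf{2} (1972), 49--54.

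\bibitem{Bu69}
D.~K. Burke, \emph{On subparacompact spaces}, Proc. Amer. Math. Soc. \textbf{23} (1969), 655--663.

\bibitem{Bu80}
D.~K. Burke, \emph{Closed mappings}, in: Surveys in General Topology, Academic Press, New York, 1980, 1--32.

\bibitem{Bu84a}
D.~K. Burke, \emph{Covering properties}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 347--422.

\bibitem{Bu84b}
D.~K. Burke, \emph{Perfect images of spaces with a $\delta\theta$-base and weakly $\delta\theta$-refinable spaces}, Topology Appl. \textbf{18} (1984), 81--87.

\bibitem{Gr79}
G.~Gruenhage, \emph{On closed images of orthocompact spaces}, Proc. Amer. Math. Soc. \textbf{77} (1979), 389--394.

\bibitem{Ju78}
H.~J.~K. Junnila, \emph{On submetacompactness}, Topology Proc. \textbf{3} (1978), 375--405.

\bibitem{Mi57}
E.~Michael, \emph{Another note on paracompact spaces}, Proc. Amer. Math. Soc. \textbf{8} (1957), 822--828.

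\bibitem{Mi64}
E.~Michael, \emph{A note on closed maps and compact sets}, Israel J. Math. \textbf{2} (1964), 173--176.

\bibitem{MiOlSi76}
E.~Michael, R.~C. Olson and F.~Siwiec, \emph{$A$-spaces and countably bi-quotient maps}, Dissertationes Math. \textbf{133} (1976).

\bibitem{Mr54}
S.~Mr\'owka, \emph{On completely regular spaces}, Fund. Math. \textbf{41} (1954), 105--106.

\bibitem{WiWo76}
H.~H. Wicke and J.~M. Worrell, Jr., \emph{Point-countability and compactness}, Proc. Amer. Math. Soc. \textbf{55} (1976), 427--431.

\bibitem{Wo66}
J.~M. Worrell, Jr., \emph{The closed continuous images of metacompact topological spaces}, Portugal. Math. \textbf{25} (1966), 175--179.

\bibitem{WoWi65}
J.~M. Worrell, Jr. and H.~H. Wicke, \emph{Characterizations of developable topological spaces}, Canad. J. Math. \textbf{17} (1965), 820--830.

\end{thebibliography}

\end{document}
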